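\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\dm}{\Delta m^2_{ji}}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Neutrino--Oscillation Phases Beyond the Gravitational Redshift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gravitationally induced neutrino--oscillation phase of Ahluwalia and Burgard, like its later covariant form, describes a clock that redshifts. This essay derives the phase from the Dirac equation in an arbitrary globally hyperbolic spacetime, with an error proportional to the mass splitting, and finds two further phases that are not redshifts. The first is of order $\Delta m^2/E^2$ and has opposite signs for neutrinos and antineutrinos. We give it for a general ray, and in closed form for the principal rays of the Kerr field. It vanishes for all experiments only if the curvature is constant. The second is the leading correction for radial flight between static points of the Schwarzschild field. For emission at radius $r_c$ and a distant detector it equals $7G^2M^2\Delta m^2/(480E^3r_c^3)$. Both phases are far too small to be observed with supernova neutrinos.
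\end{abstract}

Neutrinos escape from regions that light cannot leave unscattered: the solar core, collapsing stars, and the disks left by merging neutron stars. Atmospheric and solar observations have established that they travel as superpositions of mass eigenstates \cite{SK,SNO}. Each neutrino is therefore an interferometer, and some of these interferometers start out in the strongest gravitational fields known.

Ahluwalia and Burgard \cite{AB} asked what such an interferometer records. They used a weak Schwarzschild field, set aside the coupling of the neutrino's spin to the rotation of the star, and identified the phase with the classical action, following Stodolsky \cite{LS}. Their erratum interprets the result as the redshift of a flavor--oscillation clock. Later work removed the weak--field restriction \cite{PRW,CF,FGKS,BHM,JW}, and the standard result is now
\begin{equation}
\varphi_{ji}\simeq\frac{\dm\,L}{4E}\,,\label{standard}
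\end{equation}
where $L/E$ is the affine length of a null ray whose tangent is the four--momentum. How this splits into a kinematic and a gravitational part depends on which distance and which energy are held fixed \cite{JW,KK}.

Less is settled beyond Eq.~(\ref{standard}). Cardall and Fuller \cite{CF} found that the spin connection leaves vacuum flavor oscillations unaffected at leading order. Konno and Kasai \cite{KK}, whose work is closest to ours, treated radial flight in a weak, slowly rotating field and concluded that spin--rotation coupling has no influence at order $m^2$.\footnote{Related studies include (a) the WKB analysis of static fields by Alsing, Evans and Nandi \cite{AEN}, which finds no correction to the classical phase for spin $1/2$; (b) wave packets and helicity flip in the Lense--Thirring field \cite{SMP}; (c) spin--curvature forces on Dirac particles \cite{OK} and on superposed mass states \cite{HSSL}; and (d) a Berry--like spin--connection phase in the Tolman VI spacetime \cite{DG}. To our knowledge, Eqs.~(\ref{main})--(\ref{xi}), (\ref{kerr}) and (\ref{phiq}) below have not appeared before.} We shall show that there is such an influence, and calculate it for any field strength and without any symmetry. In the radial Schwarzschild configuration of Ref.~\cite{AB} it vanishes, and there we calculate the next term.

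The history of the method shows where the difficulty lies. The classical action accounts for the neutron experiment of Colella, Overhauser and Werner \cite{COW}, and the WKB analysis of the Dirac equation adds that the spin is parallel transported \cite{RR,JA}. But a phase calculated in this way has an error that is at best of order $1/(EL)$. When the oscillation phase is of order one, this error is as large as $\Delta m^2/E^2$, the size of the effect we seek. We must therefore show that the errors of the different mass eigenstates cancel, and this calls for an expansion that can be differentiated with respect to $m^2$ down to $m=0$. We must also say exactly how $E$ is measured.

Let a neutrino of flavor $\ell$ be created at an event $x_c$ of a smooth, oriented, globally hyperbolic spacetime.\footnote{We set $\hbar=c=1$, use the signature $(-,+,+,+)$, and define $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The neutrinos are minimally coupled Dirac particles. Matter effects and magnetic moments are omitted.} The detector follows a timelike world line $z(\tau)$, with proper time $\tau$, that avoids $x_c$. It carries a non--rotating (Fermi--Walker) frame. Its operation is described by a smooth real function $\chi(\tau)$ of compact support, equal to one near $\tau=0$. We assume:
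\begin{itemize}
\item[(i)] Exactly one future--directed null geodesic segment joins $x_c$ to $z(\operatorname{supp}\chi)$. It ends at $x_d=z(0)$.
\item[(ii)] The events $x_c$ and $x_d$ are not conjugate along this ray.
\end{itemize}
The ray may have crossed caustics on the way. Along it we parallel transport a right--handed orthonormal frame $e_0,\dots,e_3$ which at $x_d$ is the frame of the detector, oriented so that the tangent is $k=e_0+e_3$. The affine parameter $\lambda$ of $k$ runs from $0$ at $x_c$ to $L$ at $x_d$.

Weak interactions create and detect the left--handed field $\psi$. For mass $m$, and with $\sigma^a=(1,\vec\sigma)$ and $\bar\sigma^a=(1,-\vec\sigma)$, a source spinor $\eta$ generates the retarded solution $\psi=S_m\eta$ of
\begin{equation}
i\bar\sigma^a\nabla_a\psi-m\psi_R=\eta\,\delta_{x_c}\,,\qquad
i\sigma^a\nabla_a\psi_R-m\psi=0\,.\label{dirac}
\end{equation}
As in the propagator treatment of flat--space oscillations \cite{GS}, we assign no trajectory or momentum to the neutrino. The amplitude for detection with energy $E$ is the $2\times2$ matrix
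\begin{equation}
K(E,m)=\int d\tau\,\chi(\tau)\,e^{iE\tau}\,S_m\big(z(\tau)\big)\,,\label{K}
\end{equation}
referred to the frame of the detector and to the frame $e_a$ at $x_c$.

Put $h=-1/2$ for neutrinos. For antineutrinos put $h=+1/2$, interchange $\sigma$ and $\bar\sigma$, and conjugate the mixing matrix $U$. We write the density matrix of $\eta$ as
\begin{equation}
\rho=\tfrac12\,(w^0-2h\,\vec w\cdot\vec\sigma)\,,
\end{equation}
with $w$ future timelike. For an unpolarized source, $w$ is its four--velocity. Let $(A,B)=\tr(B\rho A^\dagger)$ and $K_j=K(E,m_j)$. The number of $\ell'$ events, summed over spin, is proportional to
\begin{equation}
N_{\ell\ell'}=\sum_{i,j}U^*_{\ell'i}U_{\ell i}\,U_{\ell'j}U^*_{\ell j}\,(K_i,K_j)\,,
\qquad (K_i,K_j)=\big|(K_i,K_j)\big|\,e^{-2i\varphi_{ji}}\,,\label{N}
\end{equation}
and the oscillation probability is ${\cal P}_{\ell\ell'}=N_{\ell\ell'}/\sum_{\ell''}N_{\ell\ell''}$. The second equation defines the exact oscillation phase. It is normalized, as in Ref.~\cite{AB}, to be the argument of the usual $\sin^2$.

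Let $\mu=m^2/E^2$. For small $\mu$ there is a unique geodesic $\gamma_\mu$ near the ray that runs from $x_c$ to the detector and whose tangent $p$, normalized to unit energy at the detector, obeys $p\cdot p=-\mu$. Call its affine length $L(\mu)$, so that $L(0)=L$. Let $\Lambda_\mu$ be the matrix of parallel transport of $\psi$ along it, so that $\Lambda_0=1$. Appendix A proves that, for $0\le\mu\le\mu_0$ and $E\ge E_0$,
\begin{align}
K(E,m)&=E\,\exp\left[-\frac{iE}{2}\int_0^\mu L(\mu')\,d\mu'\right]
\left[A(\mu)+\frac{B(\mu,E)}{E}\right],\label{uniform}\\
A(\mu)&=c\,{\cal N}(\mu)\,\Lambda_\mu\,\big(p^0+2h\,\vec\sigma\cdot\vec p\,\big)_{x_c}\,.\label{A}
\end{align}
Here $c\neq0$ is constant, ${\cal N}$ is smooth and positive, and {\em $B$ is bounded together with each of its $\mu$--derivatives, uniformly in $E$ and down to $\mu=0$}. The numbers $\mu_0>0$ and $E_0$, and the constants in all error terms below, depend on the spacetime, the source and the detector. They do not depend on the masses or on $E$. With $m_*$ the largest mass, our small parameter is
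\begin{equation}
\epsilon=\frac1{EL}+\frac{m_*^2}{E^2}\,.
\end{equation}
The oscillation phase itself need not be small.

We now extract $\varphi_{ji}$ in three steps.

(a) Write $\tilde A=A+B/E$. For small $\epsilon$ the function $\arg\big(\tilde A(\mu_i),\tilde A(\mu)\big)$ is smooth in $\mu$ and vanishes at $\mu=\mu_i$. Integrating its derivative from $\mu_i$ to $\mu_j$, and using the bounds on $B$, we obtain
\begin{equation}
\arg\big(\tilde A(\mu_i),\tilde A(\mu_j)\big)
=(\mu_j-\mu_i)\left[\frac{\im(A,\dot A)}{(A,A)}+O(\epsilon)\right].\label{panch}
\end{equation}
A dot denotes $d/d\mu$, and the quotient is taken at $\mu=0$. This is the required cancellation of errors. The quotient is a geometric phase in the sense of Pancharatnam \cite{SP}, with the squared mass as the parameter.

(b) Take $h=-1/2$. The factor $c\,{\cal N}$ does not affect the quotient, so we drop it. Then $A(0)=2|\!\dn\rangle\langle\dn\!|$, where $\sigma_3|\!\dn\rangle=-|\!\dn\rangle$, and $(A,A)=4\rho_{\dn\dn}$. Differentiating Eq.~(\ref{A}) gives
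\[
(A,\dot A)=4\dot\Lambda_{\dn\dn}\,\rho_{\dn\dn}
+2(\dot p^0+\dot p^3)\rho_{\dn\dn}-2(\dot p^1+i\dot p^2)\rho_{\up\dn}\,.
\]
An infinitesimal Lorentz transformation is $\dot\Lambda=-\frac i2\vec\vartheta\cdot\vec\sigma$ plus a Hermitian boost term, where $\vec\vartheta$ is the rotation vector. Also $\rho_{\dn\dn}=(w^0-w^3)/2$ and $\rho_{\up\dn}=(w^1-iw^2)/2$. For antineutrinos, $A$ and $\rho$ are replaced by $\sigma_2A^*\sigma_2$ and $\sigma_2\rho^*\sigma_2$, which conjugates $(A,\dot A)$. In both cases, therefore,
\begin{equation}
\frac{\im(A,\dot A)}{(A,A)}
=-h\left[\vartheta_3+\frac{\dot p^1w^2-\dot p^2w^1}{w^0-w^3}\right].\label{berry}
\end{equation}

(c) Rescale the parameter of each $\gamma_\mu$ to the interval $[0,L]$, and let $X=\dot\gamma$. This is a Jacobi field: $X''=R(k,X)k$, where a prime denotes $\nabla_k$. It vanishes at $x_c$ and is parallel to $e_0$ at $x_d$. The squared tangent is $-\mu L(\mu)^2/L^2$, and differentiating it gives $k\cdot X'=-1/2$. Hence $X=\frac12(\lambda e_0+Y)$ up to a multiple of $k$, where $Y=Y_1e_1+Y_2e_2$ solves
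\begin{equation}
Y_I''=e_I\cdot R(k,\lambda e_0+Y)\,k\,,\qquad Y_I(0)=Y_I(L)=0\,,\qquad I=1,2\,.\label{Y}
\end{equation}
By (ii) the solution is unique. At $x_c$ we have $\dot p^I=Y_I'(0)/2$. Next let $V$ be the parallel transport of $e_1$ from $x_c$ along $\gamma_\mu$. It obeys $\nabla_k\nabla_XV=R(k,X)e_1$, and $\nabla_XV=0$ at $x_c$. Since the detector's frame does not rotate,
\[
\vartheta_3=e_2\cdot\nabla_XV\big|_{x_d}=\int_0^Le_2\cdot R(k,X)\,e_1\,d\lambda\,.
\]

Combining (a), (b) and (c) with Eq.~(\ref{uniform}), we arrive at the main result. {\em Under (i) and (ii), the exact oscillation phase is}
\begin{equation}
\varphi_{ji}=\varphi^{\rm cl}_{ji}+\varphi^S_{ji}
+O\!\left(\frac{|\dm|}{E^2}\,\epsilon\right).\label{main}
\end{equation}
The first term is the {\em clock phase},
\begin{equation}
\varphi^{\rm cl}_{ji}\equiv\frac E4\int_{\mu_i}^{\mu_j}L(\mu)\,d\mu\,,
\end{equation}
whose leading part is Eq.~(\ref{standard}). The second is the {\em spin--curvature phase},
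\begin{equation}
\varphi^S_{ji}\equiv\frac{h\,\dm}{4E^2}\;\Xi\,,\qquad
\Xi\equiv\int_0^Le_2\cdot R(k,\lambda e_0+Y)\,e_1\,d\lambda
+\frac{Y_1'(0)\,w^2-Y_2'(0)\,w^1}{w^0-w^3}\,.\label{xi}
\end{equation}
The number $\Xi$ is dimensionless and independent of the masses and the energy. In effect, curvature changes the baseline from $L$ to $L+h\,\Xi/E$.

The new phase can be isolated by comparing neutrinos and antineutrinos at the same $w$. By Eq.~(\ref{uniform}), $|(K_i,K_j)|$ is a mass--independent factor times $1+b\,(\mu_i+\mu_j)+O(\epsilon\, m_*^2/E^2)$, where $b=\re(A,\dot A)/(A,A)$. The factor cancels in ${\cal P}$, and by step (b) the number $b$ is the same for both helicities. For real $U$, expanding the cosines in Eq.~(\ref{N}) then gives
\begin{equation}
{\cal P}_{\ell\ell'}-\overline{\cal P}_{\ell\ell'}
=\Xi\sum_{i<j}U_{\ell'i}U_{\ell i}U_{\ell'j}U_{\ell j}\,
\frac{\dm}{E^2}\,\sin2\varphi^{\rm cl}_{ji}
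+O\!\left(\frac{m_*^2}{E^2}\,\epsilon\right).\label{asym}
\end{equation}
For $\ell'=\ell$ this holds for complex $U$ as well, with coefficient $|U_{\ell i}U_{\ell j}|^2$. Gravity alone thus makes the survival probabilities of $\nu_\ell$ and $\bar\nu_\ell$ unequal. As with the matter effect, the asymmetry comes from the environment, and the field equations violate no symmetry.

The result raises two questions. In what sense is $\varphi^S$ different from a redshift? And what does it amount to near a compact star?

A redshift is the same for both helicities, and $\varphi^S$ is not. Moreover, the clock phase is homogeneous of degree one in $(E,m)$, whereas $\varphi^S$ has degree zero. No change in the geometrical definition of distance, and no rescaling of the energy, can turn one into the other. The integral in $\Xi$ is the relative rotation of two spins carried along the slightly different world lines of two mass eigenstates. The remaining term can be read as the sideways displacement of a spinning particle under a change of frame \cite{CSS}, multiplied by the difference of the transverse momenta at emission.

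{\em The phase $\varphi^S$ vanishes for all sources and detectors if and only if the spacetime has constant curvature.} If the curvature is constant, then $R(k,X)k$ is parallel to $k$ for all $X$, and $R(k,e_0)e_1=0$. Hence $Y=0$ and $\Xi=0$. Conversely, if $\Xi=0$ for all $w$, then $Y'(0)=0$. For short rays Eq.~(\ref{Y}) gives
\[
Y_I'(0)=-\tfrac16L^2\,e_I\cdot R(e_3,e_0)(e_0+e_3)+O(L^3)\,.
\]
Comparing the directions $e_3$ and $-e_3$, we find $e_1\cdot R(e_3,e_0)e_0=0$ in every orthonormal frame. The tidal tensor of every observer is then a multiple of the identity. Any two observers at a point lie in a common timelike plane, so all timelike planes there have the same sectional curvature. These planes form an open set, so they determine the Riemann tensor, and Schur's lemma completes the argument.

For the second question we begin with radial motion. In the Kerr field of mass $M$ and angular momentum $J=aM$, the radial rays are the outgoing principal null geodesics. On them the Boyer--Lindquist angle $\theta$ is constant and $\lambda=(r-r_c)E/E_\infty$, where $E_\infty$ is the conserved energy of the momentum $Ek$. Their tangent is a repeated principal null direction, with $\Psi_0=\Psi_1=0$ and $\Psi_2=-GM/\zeta^3$, where $\zeta=r-ia\cos\theta$ \cite{SC}. It follows that $R(k,X)k$ is parallel to $k$ for all $X$, so that $Y=0$ and (ii) holds. It also follows that
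\[
e_2\cdot R(k,e_0)\,e_1=2GM\,\im\zeta^{-3}\,,
\]
where the sign, which depends on orientation, can be read from Eq.~(\ref{lin}) below. Since $\int_{r_c}^{r_d}2(r-r_c)\zeta^{-3}dr=(r_d-r_c)^2/(\zeta_c\zeta_d^2)$, we obtain
\begin{equation}
\big(\varphi^S_{ji}\big)_\Vert
=\frac{h\,\dm}{4E_\infty^2}\,GM\,\im\frac{(r_d-r_c)^2}{\zeta_c\,\zeta_d^2}
\;\xrightarrow{\;r_d\to\infty\;}\;
\frac{h\,\dm}{4E_\infty^2}\,\frac{GJ\cos\theta}{r_c^2+a^2\cos^2\theta}\,.\label{kerr}
\end{equation}
This is exact in $M$ and $a$. It holds whatever the velocity and polarization of the source, and whatever the motion of the detector.\footnote{Here and below, the limit of a distant detector is taken in the displayed coefficient. We do not claim that the error constants are uniform in $r_d$.}

For an arbitrary direction of flight $\vec n$ we work to first order in $G$. A stationary field has Newtonian potential $\phi$ and gyroscope precession vector $\vec\Omega=-\frac12\nabla\times\vec g$, where $\vec g=(g_{0i})$. The linearized Riemann tensor gives
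\begin{equation}
e_2\cdot R(k,e_0)\,e_1=-\frac{d}{d\lambda}(\vec n\cdot\vec\Omega)\,,\qquad
e_I\cdot R(k,e_0)\,k=\frac{dF_I}{d\lambda}\,,\qquad
\vec F=\nabla_{\!\perp}\phi+\vec n\times\vec\Omega\,.\label{lin}
\end{equation}
Equation (\ref{Y}) then yields $Y_I'(0)=\int_0^L(1-2\lambda/L)F_I\,d\lambda$. Outside a star, $\phi=-GM/r$ and $\vec\Omega=-G\nabla(\vec J\cdot\hat r/r^2)$. For a distant detector at rest, the two integrals needed are
\[
\int_0^\infty\vec n\cdot\vec\Omega\,d\lambda=\frac{G\vec J\cdot\hat r_c}{r_c^2}\,,\qquad
\int_0^\infty\nabla_{\!\perp}\phi\,d\lambda=\frac{GM}{r_c}\,\frac{(\hat r_c)_\perp}{1+\vec n\cdot\hat r_c}\,.
\]
Let the source be unpolarized, with velocity $\vec v$. Omitting the term proportional to both $J$ and $v$, we find
\begin{equation}
\Xi=\frac{G\vec J\cdot\hat r_c}{r_c^2}
+\frac{GM}{r_c}\,\frac{\vec n\cdot(\hat r_c\times\vec v)}{(1+\vec n\cdot\hat r_c)(1-\vec n\cdot\vec v)}\,.\label{weak}
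\end{equation}
An orbiting source thus shows the effect even if the star does not rotate.

The first term has a simple check, which also explains why our conclusion differs from that of Ref.~\cite{KK}. There the $m^2$ term of the Hamiltonian is written in terms of the local momentum $P$, and it contains no spin--rotation coupling. But the mass--independent coupling $\vec\Omega\cdot\vec S$ \cite{BM,KK} makes $P$ depend on helicity at a given measured energy. On the axis it shifts $P$ by $-2hGJ/r^3$. Inserting this shift in $\int\Delta m^2dr/(4P)$ gives $h\,\Delta m^2GJ/(4E^2r_c^2)$, in agreement with Eqs.~(\ref{kerr}) and (\ref{weak}).

There remains the radial configuration of Ref.~\cite{AB}, for which $a=0$ and $\varphi^S=0$. Let the source be static and unpolarized, let the detector be static at $r_d>r_c$, and put $f=1-2GM/r$. Appendix B carries the expansion one order further and gives
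\[
\varphi_{ji}=\varphi^{\rm cl}_{ji}+\varphi^Q_{ji}+O\!\left(\frac{|\dm|}{E^3}\,\epsilon\right),
\]
with the {\em wave phase}
\begin{equation}
\varphi^Q_{ji}=\frac{\dm}{E_\infty^3}
\left[\frac{7\,G^2M^2}{480}\left(\frac1{r_c}-\frac1{r_d}\right)^{3}
-\frac{(f_c+f_d)^2+4f_cf_d}{64\,(r_d-r_c)}\right].\label{phiq}
\end{equation}
This is exact in $M$ for all $r_c>2GM$. It shows that the order $\Delta m^2/E^3$ of the error in Eq.~(\ref{main}) cannot be improved. For $M=0$ it reduces to the near--field term $-\dm/(8E^3L)$. That value also follows directly from the flat--space amplitude, which is proportional to $[E-\sigma_3(P+i/L)]\,e^{iPL}$ with $P=\sqrt{E^2-m^2}$. As the detector recedes the near--field term dies away, and a purely gravitational phase is left:
\begin{equation}
\varphi^Q_{ji}\;\longrightarrow\;\frac{7\,G^2M^2\,\dm}{480\,E_\infty^3\,r_c^3}\,.\label{far}
\end{equation}
With $\hbar$ restored, $\varphi^{\rm cl}$, $\varphi^S$ and $\varphi^Q$ are of order $\hbar^{-1}$, $\hbar^0$ and $\hbar$.

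We close with rough numbers. Take $M=1.4\,M_\odot$ and $r_c=10$ km, so that $GM/r_c\simeq0.21$. Let the equatorial speed be $v=0.1$, with $J=\frac25Mr_cv$. For radial emission from the pole, and for emission parallel to $\vec J$ by matter moving with the equator, Eq.~(\ref{weak}) gives
\begin{equation}
\Xi_\Vert\simeq0.008\,,\qquad\Xi_\perp\simeq0.02\,.
\end{equation}
For $\Delta m^2=2.5\times10^{-3}\ {\rm eV}^2$ and $E=10$ MeV, $|\varphi^S|$ is then a few times $10^{-20}$, and Eq.~(\ref{far}) gives about $3\times10^{-38}$.

These phases cannot influence a supernova, and we know of no way to measure them. They do establish how good a clock the oscillating neutrino is. Wherever (i) and (ii) hold, however strong the field, the redshift picture is correct up to order $\Delta m^2/E^2$. At that order the clock responds to curvature, and neutrino and antineutrino clocks disagree.

\newpage
\noindent{\bf Appendix A: An expansion uniform in the mass}
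\medskip

We prove Eqs.~(\ref{uniform}) and (\ref{A}) for neutrinos; the other case follows by interchanging $\sigma$ and $\bar\sigma$. We use the classical device of trading the mass for a fifth coordinate, together with the following theorem. It is due to Duistermaat and H\"ormander \cite[Secs.~6.5, 6.6]{DH}; for vector bundles see Islam and Strohmaier \cite{IS}.

\begin{quote}
Let the operator $\nabla^a\nabla_a$, plus a smooth potential, act on a vector bundle with connection over a globally hyperbolic spacetime. Away from its pole, the retarded fundamental solution is a Lagrangian distribution with polyhomogeneous symbol. Its Lagrangian is the closed conic submanifold of nonzero covectors tangent to the future null geodesics from the pole. Its principal symbol is parallel transport along these geodesics, times a positive half--density and a locally constant (Maslov) phase.
\end{quote}

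{\em The fifth coordinate.} The product of spacetime with a line, with metric $g+dy^2$, is globally hyperbolic. On it, let ${\cal G}$ be the retarded solution, on right--handed spinors, of
\[
(\nabla^a\nabla_a+\partial_y^2-R/4)\,{\cal G}=\delta_{x_c}\,\delta(y)\,,
\]
where $R$ is the scalar curvature. By uniqueness ${\cal G}$ is even in $y$. By causality its support over a compact region of spacetime is bounded in $y$. Put $\xi_m=\int dy\,e^{-imy}{\cal G}$. Since $(i\bar\sigma^a\nabla_a)(i\sigma^b\nabla_b)=\nabla^a\nabla_a-R/4$, the fields $\psi=i\sigma^a\nabla_a\xi_m\eta$ and $\psi_R=m\xi_m\eta$ form the retarded solution of Eq.~(\ref{dirac}). Therefore
\begin{equation}
K(E,m)=\int d\tau\,dy\;e^{i(E\tau-my)}\,\chi(\tau)\,(i\sigma^a\nabla_a{\cal G})\big(z(\tau),y\big)\,.\label{five}
\end{equation}
The restriction to the $(\tau,y)$ surface exists because no null covector annihilates $dz/d\tau$. The amplitudes for all masses are thus the Fourier transform of a single distribution of compact support, and $K$ is even in $m$.

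{\em Localization.} A singularity of this distribution in the direction $m=0$ comes from a null geodesic with no momentum along $y$. By (i), this occurs only at $\tau=y=0$. If a neighborhood of that point is smoothly removed, the Fourier transform of the remainder decreases rapidly in some cone $|m|\le\delta E$, as do its derivatives \cite[Secs.~8.1, 8.2]{LH}. We may therefore work near $(x_d,0)$.

By (ii), the exponential map at $x_c$ is invertible near the vector $Lk$. For $x$ near $x_d$, let $\Gamma(x)$ be minus the squared norm of this local inverse. Along the detector,
\[
\Gamma=0\,,\qquad\Gamma_\tau\equiv d\Gamma/d\tau=2L>0\qquad\text{at }\tau=0\,.
\]
By (i), the only part of the Lagrangian over a small neighborhood of $(x_d,0)$ is the conormal bundle of the smooth hypersurface $\Gamma=y^2$. The theorem then gives, up to a smooth term,
\[
{\cal G}=\int d\omega\;e^{-i\omega(\Gamma-y^2)}\,{\cal B}(x,y,\omega)\,,
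\]
where ${\cal B}$ is a polyhomogeneous symbol of order $1/2$, as in flat five--dimensional space. For $\omega>0$, its leading coefficient on the hypersurface is a constant, times a positive function, times parallel transport. Applying $i\sigma^a\nabla_a$ multiplies the leading term by $\omega\,\sigma^a\partial_a\Gamma$.

{\em Stationary phase.} Put $\omega=E\varpi$ and $\nu=m/E$. The phase in Eq.~(\ref{five}) is $E\Theta$, with
\[
\Theta=\tau-\nu y-\varpi\,\big(\Gamma(\tau)-y^2\big)\,.
\]
Outside a compact neighborhood of $\varpi=1/(2L)$, the quantity $|E-\omega\Gamma_\tau|$ exceeds a fixed multiple of $E+|\omega|$. Integration by parts in $\tau$ shows that this region contributes $O(E^{-\infty})$. The critical points obey
\begin{equation}
\Gamma=y^2\,,\qquad\varpi\,\Gamma_\tau=1\,,\qquad2\varpi y=\nu\,.\label{crit}
\end{equation}
At $\nu=0$ the only one is $(\tau,y,\varpi)=(0,0,1/(2L))$. The determinant of the Hessian there is $-2\varpi\Gamma_\tau^2=-4L\neq0$, so the massless limit is a regular point of the calculation.

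The method of stationary phase with a parameter \cite[Sec.~7.7]{LH} now gives $K=E\,e^{iE\Theta_*(\nu)}(A+B/E)$ for small $|\nu|$, where $\Theta_*$ is the critical value. The bracket has a complete expansion in $1/E$. The expansion may be differentiated in $\nu$, because the Morse lemma turns $\Theta-\Theta_*$ into a quadratic form independent of $\nu$. In particular, every $\nu$--derivative of $B$ is bounded.

Both $K$ and $\Theta_*$ are even in $\nu$, and hence so are $A$ and $B$. For an even function $F$,
\[
\frac{\partial F}{\partial\mu}=\frac12\int_0^1F_{\nu\nu}(t\nu)\,dt\,,\qquad\mu=\nu^2\,,
\]
and the right side is again even. Iterating this identity bounds every $\mu$--derivative of $B$.

It remains to identify the terms. Equations (\ref{crit}) give $\Gamma=\mu\Gamma_\tau^2/4$, which fixes $\tau$ as a smooth function of $\mu$. The geodesic from $x_c$ to $z(\tau)$, parameterized on $[0,1]$, has final tangent $-\frac12\nabla\Gamma$. This tangent has squared norm $-\Gamma$ and energy $\Gamma_\tau/2$. The geodesic is therefore $\gamma_\mu$, and $L(\mu)=\Gamma_\tau/2$. Now $d\Theta_*/d\nu=-y=-\nu L(\mu)$ and $\Theta_*(0)=0$, which gives the exponent in Eq.~(\ref{uniform}). Finally,
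\[
\sigma^a\partial_a\Gamma=2L(\mu)\,(p^0-\vec\sigma\cdot\vec p\,)\,.
\]
Since $p$ and $\sigma^a$ are parallel along $\gamma_\mu$, this factor can be moved to $x_c$, which turns right--handed into left--handed transport. The Hessian contributes a positive factor and a constant phase. This proves Eq.~(\ref{A}).

\bigskip\bigskip
\noindent{\bf Appendix B: Radial flight in the Schwarzschild field}
\medskip

Here $G=1$, $E$ stands for $E_\infty$, and $\mu=m^2/E_\infty^2$. Put $u=1/r$, $f=1-2Mu$ and $dx=dr/f$. A prime now denotes $d/dx$. The static frame does not rotate, so up to a mass--independent factor Eq.~(\ref{K}) is a transform in the Schwarzschild time $t$. We put $t=0$ at emission. By reflection symmetry, both helicities give the same result.

{\em Partial waves.} After the four--component field is multiplied by $rf^{1/4}$, its Hamiltonian in the static frame is
\[
-i\alpha_3\partial_x+\sqrt f\,(m\beta+u{\cal D})\,,\qquad{\cal D}=-i(\alpha_1\nabla_1+\alpha_2\nabla_2)\,,
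\]
where ${\cal D}$ acts on the unit sphere. The matrices $T_1=\beta$, $T_2=-i\alpha_3\beta$ and $T_3=\alpha_3$ obey the Pauli algebra. They commute with $T_2{\cal D}$, which is the Dirac operator of the sphere and has eigenvalues $\kappa=\pm1,\pm2,\dots$ of multiplicity $2|\kappa|$ \cite{CH}.

At coincident points, the kernel of the projector on an eigenspace is $|\kappa|/4\pi$ times the identity. Indeed, rotational symmetry makes it diagonal and independent of the point. Its two entries are equal because the chirality operator of the sphere maps the eigenspace to an orthogonal one.

For each $\kappa$ we are left with
\[
H=\begin{pmatrix}-i\partial_x&q\\ \bar q&i\partial_x\end{pmatrix},\qquad q=\sqrt f\,(m-i\kappa u)\,.
\]
Let $g(\kappa)$ be the transform (\ref{K}) of its retarded Green function. The matrices $T_1$ and $T_2$ exchange left-- and right--handed spinors, and $T_3=-\sigma_3$ on left--handed ones. Hence $K$ is diagonal and, up to a common mass--independent factor,
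\begin{equation}
K_\dn=\sum_\kappa|\kappa|\,g_{++}(\kappa)\,,\qquad K_\up=\sum_\kappa|\kappa|\,g_{--}(\kappa)\,.\label{sums}
\end{equation}

We may insert in these sums a smooth even cutoff in $\kappa/E$, of small support and equal to one near zero. The cutoff acts pseudodifferentially, and it is the identity near the only singularity that contributes for small $m/E$, that of the radial ray. By the localization argument of Appendix A, it changes $K$ by $O(E^{-\infty})$.

{\em The radial Green function.} For the remaining modes $|q|/E$ is small. A solution $(F,ZF)$ of $H\Psi=E\Psi$ obeys
\[
F'=i(E-qZ)F\,,\qquad2EZ=\bar q+qZ^2+iZ'\,.
\]
Iterating in the number of derivatives gives the outgoing branch,
\begin{equation}
Z=\frac{\bar q}{E+\sqrt{E^2-|q|^2}}+\frac{i\bar q'}{4E^2}-\frac{\bar q''}{8E^3}+\cdots\,.\label{Z}
\end{equation}
Each omitted term has either at least three derivatives, or a derivative and at least three factors of $q$ or $\bar q$. The ingoing solution is $(\bar Z\bar F,\bar F)$, and the current $|F|^2(1-|Z|^2)$ is constant. Matching the two solutions across the source gives, up to a constant,
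\begin{equation}
g_{++}=N_cN_d\,\exp\left[i\int(E-\re qZ)\,dx\right],\qquad g_{--}=Z_d\bar Z_c\;g_{++}\,,\label{g}
\end{equation}
where $N=(1-|Z|^2)^{-1/2}$.

This series is the true asymptotic expansion of $g$. To see this, truncate it at high order and superpose the matched solutions over energies near $E$, with a smooth weight that is constant near $E$ on the scale $E$. On any bounded $x$--interval the superposition solves the time--dependent equation, with the correspondingly filtered source, up to an arbitrarily high power of $1/E$. At a fixed negative time it is negligible, because its phase has no stationary point there, and so is the filtered retarded solution. The propagation speed is one and the potential is Hermitian, so the $L^2$ estimate bounds their difference uniformly in $m$ and $\kappa$. Pointwise bounds, and derivatives in $m$, cost only fixed powers of $E$. The frequencies removed by the filter contribute $O(E^{-\infty})$ to Eq.~(\ref{K}). The window $\chi$ drops out because it equals one near the stationary time.

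{\em Summation.} Introduce
\[
s=u_c-u_d\,,\qquad\bar u=\tfrac12(u_c+u_d)\,,\qquad\bar f=1-2M\bar u\,.
\]
Write $\langle Q\rangle$ for the mean of $Q$ over $u_d\le u\le u_c$, and $\{Q\}=Q_c+Q_d$. In the sums $\kappa^2$ counts as $E$, as Eq.~(\ref{EM}) will show. We need the phase through order $\mu/E$.

The three terms of Eq.~(\ref{Z}) contribute to the phase of $g_{++}$, in turn,
\[
\int\sqrt{E^2-fm^2}\,dx-c_1\kappa^2-c_2\kappa^4\,,\qquad
-\frac{m\kappa\,s\bar f}{4E^2}\,,\qquad\frac{\mu W}{8E}\,,
\]
where, to first order in $\mu$,
\begin{gather*}
c_1=\frac{s}{2E}\Big(1+\tfrac12\mu\bar f\Big)\,,\qquad
c_2=\frac{s}{8E^3}\Big(\langle fu^2\rangle+\tfrac32\mu\langle f^2u^2\rangle\Big)\,,\\
W=\int\sqrt f\,\big(\sqrt f\,\big)''dx=M\big(f_du_d^2-f_cu_c^2\big)-M^2s\,\langle u^2\rangle\,.
\end{gather*}
The integral of the square root yields $\varphi^{\rm cl}$. Every one--derivative term of $\re qZ$ and of $|Z|^2$ is proportional to $\im q\bar q'$, and so is odd in $\kappa$. The omitted terms therefore affect the phase of the sum only at orders $\mu^2/E$ and $1/E^2$. To the same accuracy,
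\[
\ln N=\frac{|q|^2}{8E^2}+\frac{5|q|^4}{64E^4}\,.
\]
Adding $\kappa$ and $-\kappa$ turns the odd phase into a cosine. This cosine and $N_cN_d$ together give a positive factor independent of $\kappa$, times $1+c_0\kappa^2$, where
\[
c_0=\frac{4\{fu^2\}+5\mu\{f^2u^2\}-\mu\,s^2\bar f^2}{32E^2}\,.
\]

Now apply Poisson summation. On the support of the cutoff, the $\kappa$--derivative of the phase is smaller than $\pi$ in modulus. The nonzero Fourier modes therefore contribute only end--point terms at $\kappa=0$, which add up to $-1/12+O(1/E)$. The zero mode is a Fourier integral in $\kappa^2$, which is expanded by integration by parts. With the cutoff understood,
\begin{equation}
\sum_{\kappa\ge1}\kappa\,e^{-ic_1\kappa^2}\big(1+c_0\kappa^2-ic_2\kappa^4\big)
=\frac1{2ic_1}\left[1-\frac{ic_0}{c_1}+\frac{2ic_2}{c_1^2}-\frac{ic_1}6+O(E^{-2})\right].\label{EM}
\end{equation}
Let $C$ be the coefficient of $\mu/E$ in the phase of $K_\dn$. Including the term $\mu W/8E$, we have
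\[
sC=-\frac{5\{f^2u^2\}-2\bar f\{fu^2\}-s^2\bar f^2}{16}
+\Big(\tfrac32\langle f^2u^2\rangle-\bar f\langle fu^2\rangle\Big)
-\frac{s^2\bar f}{24}+\frac{sW}8\,.
\]
These four terms are polynomials in $M$, with the following coefficients:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
&M^0&M^1&M^2\\\hline
1&-\frac38\bar u^2-\frac1{32}s^2&\frac32\bar u^3+\frac98\bar us^2&-\frac32\bar u^4-\frac{11}4\bar u^2s^2-\frac5{32}s^4\\
2&\frac12\bar u^2+\frac1{24}s^2&-2\bar u^3-\frac56\bar us^2&2\bar u^4+2\bar u^2s^2+\frac3{40}s^4\\
3&-\frac1{24}s^2&\frac1{12}\bar us^2&0\\
4&0&-\frac14\bar us^2&\frac58\bar u^2s^2+\frac5{96}s^4
\end{array}
\]
Their sum is $\frac18(\bar u^2-s^2/4)\bar f^2-\frac7{240}M^2s^4$. Since $\bar u^2-s^2/4=u_cu_d=s/(r_d-r_c)$,
\begin{equation}
C=\frac{\bar f^2}{8(r_d-r_c)}-\frac7{240}M^2s^3\,.
\end{equation}

Lastly we need $K_\up$. The part of $Z_d\bar Z_c$ that is even in $\kappa$ begins with $\sqrt{f_cf_d}\,(m^2+\kappa^2u_cu_d)/4E^2$, and summation replaces $\kappa^2$ by $1/(ic_1)$. Therefore
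\[
\varrho\equiv\frac{K_\up}{K_\dn}=\sqrt{f_cf_d}\left[\frac\mu4-\frac{i}{2E(r_d-r_c)}\right]+O\big(\mu^2,\ \mu/E,\ E^{-2}\big)\,,
\]
where the terms free of $1/E$ are real. For a static unpolarized source,
\[
(K_i,K_j)\propto\bar K_{\dn i}K_{\dn j}\,(1+\bar\varrho_i\varrho_j)\,.
\]
As in Appendix A, all remainders are smooth in $\mu$ with bounded derivatives, so their differences carry a factor $\mu_j-\mu_i$. We conclude that
\[
-2\big(\varphi_{ji}-\varphi^{\rm cl}_{ji}\big)
=\frac{\mu_j-\mu_i}{E}\left[C+\frac{f_cf_d}{8(r_d-r_c)}+O(\epsilon)\right].
\]
With $\bar f=(f_c+f_d)/2$, this is Eq.~(\ref{phiq}).

\end{document}
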